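\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,enumerate,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fM}{\mathfrak{M}}

\begin{document}

\begin{center}
{\bf\Large Irreducibility of the Moduli Spaces of\\[1ex] Double \'Etale Kodaira Fibrations}
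\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the conjecture of Catanese and Rollenske (J.~Reine Angew.\ Math.\ 628 (2009)) that every connected component of the moduli space of double \'etale Kodaira fibrations is irreducible. More precisely, the branch curve of such a fibration lifts to a set of isometries of the hyperbolic plane, and we show that the Kuranishi space of the surface is smooth, with dimension determined by the group these isometries generate. The fibration is standard if and only if this group is discrete. Nonstandard fibrations are shown to exist, and their base curves are, up to \'etale covers, precisely the arithmetic curves. As an application, every rational number in $(2,8/3]$ is the Chern slope of a surface all of whose finite \'etale covers are infinitesimally rigid.
\end{abstract}

\section{Introduction}
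\label{sec:intro}

A \emph{Kodaira fibration} is a holomorphic submersion with connected fibres, from a compact complex surface $S$ onto a curve, which is not a holomorphic fibre bundle. The first examples are due to Kodaira, Atiyah and Hirzebruch \cite{Ko,At,Hi}. Such a surface is of general type, and its \emph{slope} $\nu(S)=K_S^2/e(S)$ lies strictly between $2$ and $3$; very recently the slopes were shown to be bounded away from $3$ \cite{Sl1,Sl2}. Much less is known about the moduli of these surfaces. Some special cases were described by Kas \cite{Kas} and by Jost and Yau \cite{JY}.

A general class containing the classical examples was introduced by Catanese and Rollenske \cite{CR}. A \emph{double \'etale Kodaira fibration} is a surjective holomorphic map
$$\psi=(\psi_1,\psi_2)\colon S\to B_1\times B_2$$
such that $\psi_1$ and $\psi_2$ are Kodaira fibrations and the branch curve $D\subset B_1\times B_2$ of $\psi$ is \'etale over both factors. It is \emph{standard} if there are a curve $B$ and \'etale Galois covers $B\to B_1$ and $B\to B_2$ such that the preimage of $D$ in $B\times B$ is a union of graphs of automorphisms of $B$. Among the standard fibrations they found rigid surfaces and surfaces of slope $8/3$. With $\fM$ denoting the moduli space of surfaces of general type, we need the following of their results.

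\begin{theorem}{\rm \cite{CR}}
\label{thm:CR}
\begin{enumerate}[(a)]
\item The surfaces admitting a double \'etale Kodaira fibration form an open and closed subset of $\fM$.
\item Those admitting a standard one form a union of connected components of $\fM$, and each of these components is irreducible.
\end{enumerate}
\end{theorem}

Catanese and Rollenske conjectured that all connected components arising in part (a) are irreducible \cite[Section 1]{CR}. They also recorded a remark of Koll\'ar that a double \'etale fibration need not be standard, but had no example \cite[Section 2]{CR}. Here we prove the conjecture in a stronger form: the deformations of these surfaces are always unobstructed. We also construct nonstandard fibrations and determine, up to \'etale covers, the curves over which they occur. The results are expressed in terms of a group attached to the branch curve. Throughout, $\HH$ is the upper half-plane.

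\begin{definition}
\label{def:conf}
An \emph{\'etale configuration} is a nonempty smooth compact curve $D\subset B_1\times B_2$, possibly disconnected, which is \'etale over both factors, where $B_j=\HH/\Gamma_j$ is a curve of genus $g_j\geq 2$. Its \emph{lifting set} and its \emph{group} are
$$
\Sigma(D)=\{s\in\PSL_2(\RR) : (\Gamma_1z,\Gamma_2sz)\in D \text{ for all } z\in\HH\},
\qquad
\Lambda(D)=\langle s^{-1}s' : s,s'\in\Sigma(D)\rangle .
$$
Its \emph{density} is $\alpha(D)=\deg(D\to B_1)/(g_2-1)$.
\end{definition}

The group $\Lambda(D)$ contains $\Gamma_1$, and a change of the uniformizations replaces it by a conjugate.

\begin{definition}
\label{def:t}
Let $\Lambda\leq\PSL_2(\RR)$ contain a cocompact Fuchsian group. If $\Lambda$ is discrete, of signature $(h;m_1,\ldots,m_k)$, we set $t(\Lambda)=3h-3+k$. If $\Lambda$ is not discrete, we set $t(\Lambda)=0$.
\end{definition}

\begin{example}
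Let $D\subset B\times B$ be the union of pairwise disjoint graphs of automorphisms, one of which is the identity, and let $G\leq\Aut(B)$ be generated by these automorphisms. Then $\Lambda(D)$ is the group of all lifts of elements of $G$ to $\HH$, that is, the orbifold fundamental group of $B/G$.
\end{example}

As in \cite{BC}, a surface $S$ is \emph{infinitesimally rigid} if $H^1(S,T_S)=0$. We can now state the main result.

\begin{theorem}
\label{thm:main}
Let $\psi\colon S\to B_1\times B_2$ be a double \'etale Kodaira fibration with branch curve $D$, and let $\Lambda=\Lambda(D)$.

Then the Kuranishi space of $S$ is smooth of dimension $t(\Lambda)$, and the connected component of $\fM$ containing $S$ is normal and irreducible of dimension $t(\Lambda)$.

Moreover, $\psi$ is standard if and only if $\Lambda$ is discrete. If $\psi$ is not standard, then $B_1$ and $B_2$ are arithmetic curves and $S$ is infinitesimally rigid.
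\end{theorem}

In particular, the rigid surfaces of \cite{CR} are infinitesimally rigid. Theorem~\ref{thm:main} will be deduced from the following statement about first order deformations.

\begin{theorem}
\label{thm:def}
In the situation of Theorem~\ref{thm:main} we have $\dim H^1(S,T_S)=t(\Lambda)$, and $S$ is the central fibre of a smooth family over a ball whose Kodaira--Spencer map at the centre is bijective.
\end{theorem}

The proof compares $T_S$ with $\psi^*T_{B_1\times B_2}$, as in Horikawa's theory of deformations of maps \cite{Ho}; for Kodaira's original surfaces the deformations were computed in \cite{Kas}. This reduces the problem to finding the quadratic differentials invariant under $\Lambda$. For a single \'etale correspondence of curves, the alternative between a discrete group and an arithmetic, rigid situation is known. It rests on a theorem of Margulis, see Mochizuki \cite{Mo} and Krishnamoorthy \cite{Kr}.

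In the other direction, every \'etale configuration becomes a branch curve after passing to homology covers. This construction is the classical one \cite{Ko,At,Hi}, and the slope formula below is that of \cite{CR}. The new assertion is the last one.

\begin{theorem}
\label{thm:constr}
Let $D\subset B_1\times B_2$ be an \'etale configuration of density $\alpha$, and let $r\geq 2$ be an integer. Then there are finite \'etale covers $B_j'\to B_j$ and a double \'etale Kodaira fibration $S\to B_1'\times B_2'$ whose branch curve is the preimage of $D$, such that
$$
\nu(S)=2+\frac{(r-1/r)\,\alpha}{2r+(r-1)\alpha}.
$$
Moreover, $\dim H^1(\hat S,T_{\hat S})=t(\Lambda(D))$ for every connected finite \'etale cover $\hat S\to S$.
\end{theorem}

Suitable choices of $D$ then give the following.

\begin{theorem}
\label{thm:exist}
\begin{enumerate}[(a)]
\item Let $B$ be a curve of genus at least $2$. A nonstandard double \'etale Kodaira fibration whose two base curves are \'etale covers of $B$ exists if and only if $B$ is arithmetic.
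\item For every rational number $\nu$ with $2<\nu\leq 8/3$ there is a surface $S$ of slope $\nu$, admitting a double \'etale Kodaira fibration, such that all connected finite \'etale covers of $S$ are infinitesimally rigid.
\end{enumerate}
\end{theorem}

\begin{example}
\label{ex:table}
The table lists four configurations $D\subset B\times B$, together with the slope of the surface given by Theorem~\ref{thm:constr} for $r=3$. Row 3 is treated in Subsection~\ref{subsec:exist}, and rows 2 and 4 in Section~\ref{sec:examples}.
\begin{center}
\begin{tabular}{c|cllccc}
Row & $g(B)$ & $D$ & $\Lambda(D)$ & $t(\Lambda(D))$ & $\alpha(D)$ & $\nu(S)$\\ \hline
1 & 2 & the diagonal & $(2;-)$ & 3 & 1 & $7/3$\\
2 & 2 & two graphs & $(0;2,2,3,3)$ & 1 & 2 & $38/15$\\
3 & 2 & three graphs & $(0;3,3,4)$ & 0 & 3 & $8/3$\\
4 & 9 & a Hecke correspondence & not discrete & 0 & $3/8$ & $58/27$
\end{tabular}
\end{center}
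\end{example}

Section~\ref{sec:prelim} collects the required facts on configurations, branched covers and deformations. The four theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:examples} describes a one-parameter family and an explicit nonstandard fibration.

\section{Preliminaries}
\label{sec:prelim}

Unless stated otherwise, curves and surfaces are smooth, compact and connected, and $e$ denotes the topological Euler characteristic. A Kodaira fibration has base of genus at least $2$ and fibres of genus at least $3$. Its total space is a surface of general type without rational curves \cite[Section 2]{CR}. A holomorphic bundle of curves of genus at least $2$ over a curve has a finite \'etale cover which is a product, and therefore satisfies $K^2=2e$.

\subsection{\'Etale configurations and their lifting sets}
\label{subsec:conf}

Let $B_j=\HH/\Gamma_j$ be curves of genus at least $2$. Recall that a nontrivial element of $\PSL_2(\RR)$ is \emph{elliptic} if it fixes a point of $\HH$, that is, if its trace has absolute value less than $2$.

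\begin{lemma}
\label{lem:dict}
The map $D\mapsto\Sigma(D)$ is a bijection between the \'etale configurations in $B_1\times B_2$ and the nonempty subsets $\Sigma\subset\PSL_2(\RR)$ such that
\begin{enumerate}[(i)]
\item $\Gamma_2\Sigma\Gamma_1=\Sigma$ and $\Gamma_2\backslash\Sigma$ is finite;
\item no element $s^{-1}s'$ with $s,s'\in\Sigma$ is elliptic.
\end{enumerate}
The preimage of $D$ in $\HH\times\HH$ is the disjoint union of the graphs of the elements of $\Sigma(D)$, and $\deg(D\to B_1)=|\Gamma_2\backslash\Sigma(D)|$. The group $\Lambda(D)$ commensurates $\Gamma_1$.
\end{lemma}

\begin{proof}
Let $\tilde D$ be the preimage of $D$. Both projections $\tilde D\to\HH$ are covering maps, so each component of $\tilde D$ is the graph of an automorphism of $\HH$. The graphs of distinct elements $s,s'$ meet if and only if $s^{-1}s'$ is elliptic, which gives (ii). The points of $D$ over a given point of $B_1$ correspond to the cosets $\Gamma_2s\subset\Sigma(D)$, which gives (i) and the degree.

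Conversely, suppose that (i) and (ii) hold. Then the graphs of the elements of $\Sigma$ form a locally finite family of disjoint curves, invariant under $\Gamma_1\times\Gamma_2$. Their union descends to an \'etale configuration.

Finally, $\Gamma_1$ permutes the finite set $\Gamma_2\backslash\Sigma$, and the stabilizer of $\Gamma_2s$ is $\Gamma_1\cap s^{-1}\Gamma_2s$. This group is therefore cocompact, so $s\Gamma_1s^{-1}$ is commensurable with $\Gamma_2$ for every $s\in\Sigma$. The last assertion follows.
\end{proof}

Let $B_j'\to B_j$ be finite \'etale covers, given by subgroups of $\Gamma_j$, and let $D'\subset B_1'\times B_2'$ be the full preimage of $D$. Then $D$ and $D'$ have the same preimage in $\HH\times\HH$, and hence
\begin{equation}
\label{eq:pullback}
\Sigma(D')=\Sigma(D),\qquad \Lambda(D')=\Lambda(D),\qquad \alpha(D')=\alpha(D).
\end{equation}
By changing the uniformization of $B_2$ we can always arrange that $1\in\Sigma(D)$. This does not change $\Lambda(D)$. We then say that $D$ is \emph{normalized}. In that case $\Lambda(D)$ is generated by $\Sigma(D)$ and contains both $\Gamma_1$ and $\Gamma_2$.

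\subsection{Branched covers}
\label{subsec:branched}

Write $Y=B_1\times B_2$. A double \'etale Kodaira fibration $\psi\colon S\to Y$ is a finite map. Indeed, a contracted curve would be a whole fibre of $\psi_1$; then $\psi_2$ would contract all fibres of $\psi_1$, contrary to surjectivity. Its branch curve is nonempty, since otherwise $\psi_1$ would be a product over every small disc in $B_1$. So the branch curve is an \'etale configuration.

Now let $\psi\colon S\to Y$ be any finite map of degree $d$ from a surface, branched exactly along an \'etale configuration $D$. As $D$ is smooth, near a point over $D$ the map has the form
\begin{equation}
\label{eq:local}
(x,w)\mapsto(x,u)=(x,w^r),\qquad D=\{u=0\}.
\end{equation}
Thus the components $R$ of $\psi^{-1}(D)$ are smooth, disjoint and \'etale over $D$, and each has a constant index $r=r_R$. We call $R$ a \emph{ramification curve} if $r_R\geq2$. Every component of $D$ is the image of some ramification curve.

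Both maps $\psi_j|_R$ are \'etale, so their differentials identify $\psi^*T_Y|_R$ with $T_R\oplus T_R$. Under this identification $\psi^*T_D|_R$ is the diagonal. Hence the \emph{difference map}
$$
\delta_R\colon \psi^*T_Y\to\psi^*T_Y|_R=T_R\oplus T_R\to T_R,\qquad (\xi_1,\xi_2)\mapsto\xi_1-\xi_2,
$$
identifies the pullback of the normal bundle $N_D$ with $T_R$. It follows that
\begin{equation}
\label{eq:normal}
\cO_R(r_RR)\cong\psi^*N_D|_R\cong T_R,\qquad R^2=e(R)/r_R<0.
\end{equation}
Further, $K_S=\psi^*K_Y+\sum_R(r_R-1)R$, while $\psi^*K_Y\cdot R=-2e(R)$ and $K_Y^2=2e(Y)$. This yields the formulas of \cite[Section 3]{CR}:
\begin{equation}
\label{eq:chern}
e(S)=d\,e(Y)-\sum_R(r_R-1)e(R),\qquad K_S^2-2e(S)=-\sum_R\Bigl(r_R-\frac1{r_R}\Bigr)e(R)>0.
\end{equation}

\subsection{Quadratic differentials and deformations}
\label{subsec:deform}

For $\Lambda\leq\PSL_2(\RR)$, let $Q(\Lambda)$ be the space of $\Lambda$-invariant holomorphic quadratic differentials on $\HH$.

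\begin{lemma}
\label{lem:Q}
If $\Lambda$ contains a torsion-free cocompact Fuchsian group $\Gamma$, then $\dim Q(\Lambda)=t(\Lambda)$.
\end{lemma}

\begin{proof}
For discrete $\Lambda$ this is the classical consequence of the Riemann--Roch theorem. It remains to show that $\Lambda$ is discrete whenever there is a nonzero $q\in Q(\Lambda)$. The curve $\HH/\Gamma$ has genus at least $2$, so $q$ has zeros. They form an infinite, closed, discrete and $\Lambda$-invariant subset of $\HH$. An element of $\Lambda$ sufficiently close to the identity therefore fixes two chosen zeros, and is trivial.
\end{proof}

The \emph{harmonic Beltrami differential} of $q=q(z)\,dz^2$ is
$$\beta(q)=({\rm Im}\,z)^2\,\overline{q(z)}\;d\bar z\otimes\partial_z .$$
The map $\beta$ is antilinear and commutes with the action of $\PSL_2(\RR)$. We use the following standard facts.

\begin{enumerate}[(F1)]
\item {\it Harmonic representatives} \cite{Nag}. For a curve $B=\HH/\Gamma$, taking the Dolbeault class $q\mapsto[\beta(q)]$ is a bijection $Q(\Gamma)\to H^1(B,T_B)$. If an \'etale map $f\colon R\to B$ lifts to $s\in\PSL_2(\RR)$, then $f^*[\beta(q)]=[\beta(s^*q)]$ in $H^1(R,T_R)$.

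\item {\it The Bers fibre space} \cite{Be,Nag}. Let $\Lambda$ be a cocompact Fuchsian group, and let $U$ be a small ball about $0$ in the complex vector space $\beta(Q(\Lambda))$. There is a domain $\cH\subset U\times\CC$, with fibre $\HH$ over $0$, on which $\Lambda$ acts holomorphically over $U$. There is also a $\Lambda$-equivariant homeomorphism $U\times\HH\to\cH$ over $U$ which is the identity over $0$. For each torsion-free subgroup $\Gamma\leq\Lambda$ of finite index, $\cH/\Gamma\to U$ is a smooth family of curves, and its Kodaira--Spencer map at $0$ is $\mu\mapsto[\mu]$ up to sign.

\item {\it Semipositivity} \cite{Fu}. If $f\colon S\to B$ is a fibration of a projective surface over a curve, then every quotient line bundle of $f_*\omega_{S/B}$ has nonnegative degree.

\item {\it Kuranishi spaces} \cite{Ca}. The Kuranishi space $\Def(S)$ is an analytic subgerm of $(H^1(S,T_S),0)$. Every deformation of $S$ is induced by a map to $\Def(S)$ whose differential is the Kodaira--Spencer map. If $S$ is of general type and has no rational curves, then $\Aut(S)$ is finite and the germ of $\fM$ at $S$ is $\Def(S)/\Aut(S)$.
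\end{enumerate}

\subsection{Arithmetic curves}
\label{subsec:arith}

Let $F\subset\RR$ be a totally real number field. Let $A$ be a quaternion algebra over $F$ with $A\otimes_F\RR\cong M_2(\RR)$ which is ramified at all other real places, and let $\cO$ be an order of $A$. Denote by $A^1$ and $\cO^1$ the groups of elements of reduced norm $1$, and by $\tr$ the reduced trace. A curve $\HH/\Gamma$ is \emph{arithmetic} if, for some such data, $\Gamma$ is commensurable with the image of $\cO^1$ in $\PSL_2(\RR)$; see \cite{Vo}. Note that for $x\in A^1$, every embedding $F\to\RR$ other than the inclusion sends $\tr x$ into $[-2,2]$.

By a theorem of Margulis \cite[Chapter IX]{Ma}, if the commensurator of $\Gamma$ in $\PSL_2(\RR)$ is not discrete, then $\HH/\Gamma$ is arithmetic. We also need the following simple test.

\begin{lemma}
\label{lem:trace}
Let $\Lambda\leq\PSL_2(\RR)$ contain a cocompact subgroup $\Gamma$ of the image of $\cO^1$. If $\Lambda$ contains the image of some $x\in A^1$ whose trace is not an algebraic integer, then $\Lambda$ is not discrete.
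\end{lemma}

\begin{proof}
If $\Lambda$ is discrete, then $\Gamma$ has finite index in $\Lambda$, so $x^k\in\cO^1$ for some $k\geq1$. Then the eigenvalues of $x$ are algebraic integers, and so is their sum.
\end{proof}

\section{Proofs of Theorems}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:def}}
\label{subsec:def}

We may assume that $D$ is normalized. Write $\Sigma=\Sigma(D)$, and define the sheaf $\cN$ by the exact sequence
$$
0\longrightarrow T_S\stackrel{d\psi}{\longrightarrow}\psi^*T_Y=\psi_1^*T_{B_1}\oplus\psi_2^*T_{B_2}\longrightarrow\cN\longrightarrow0 .
$$

\medskip
\noindent
{\sc Claim 1.}
{\em The map $d\psi\colon H^1(S,T_S)\to H^1(S,\psi^*T_Y)$ is injective.}

\medskip
\noindent
{\em Proof}.
It suffices to show that $H^0(S,\cN)=0$. The sheaf $\cN$ is supported on the ramification curves. These are disjoint, so we may work near one of them, say $R$, with index $r$ and ideal sheaf $I$. In the coordinates (\ref{eq:local}) we have $d\psi(\partial_x)=\partial_x$ and $d\psi(\partial_w)=rw^{r-1}\partial_u$. Hence $\cN$ is locally free of rank one over $\cO_S/I^{r-1}$, and $\cN/I\cN\cong\psi^*N_D|_R$. By (\ref{eq:normal}), the successive quotients of the filtration of $\cN$ by powers of $I$ are
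$$
I^i\cN/I^{i+1}\cN\cong\cO_R((r-i)R),\qquad 0\leq i\leq r-2 .
$$
These line bundles have negative degree and so have no nonzero sections. Therefore $H^0(S,\cN)=0$.
$\hfill\square$

\medskip
\noindent
{\sc Claim 2.}
{\em For $j=1,2$ the map $\psi_j^*\colon H^1(B_j,T_{B_j})\to H^1(S,\psi_j^*T_{B_j})$ is bijective.}

\medskip
\noindent
{\em Proof}.
The fibres of $\psi_j$ are connected, so $\psi_{j*}\cO_S=\cO_{B_j}$. By the Leray spectral sequence the map is injective, with cokernel $H^0(B_j,R^1\psi_{j*}\cO_S\otimes T_{B_j})$. By relative duality, an element of this cokernel is a homomorphism $\psi_{j*}\omega_{S/B_j}\to T_{B_j}$. The image of a nonzero homomorphism would be a quotient line bundle of degree at most $\deg T_{B_j}<0$, contradicting (F3).
$\hfill\square$

\medskip
\noindent
{\sc Claim 3.}
{\em We have $\dim H^1(S,T_S)\leq t(\Lambda)$.}

\medskip
\noindent
{\em Proof}.
Let $\theta\in H^1(S,T_S)$. By Claim 2 and (F1) there are unique $q_1\in Q(\Gamma_1)$ and $q_2\in Q(\Gamma_2)$ such that
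$$
d\psi(\theta)=\bigl(\psi_1^*[\beta(q_1)],\ \psi_2^*[\beta(q_2)]\bigr).
$$
The antilinear map $\theta\mapsto(q_1,q_2)$ is injective, by Claim 1. We show that
\begin{equation}
\label{eq:inv}
q_1=s^*q_2\qquad\text{for all } s\in\Sigma .
\end{equation}

Let $s\in\Sigma$. The map $z\mapsto(\Gamma_1z,\Gamma_2sz)$ is a universal covering of a component $D_0$ of $D$. Choose a ramification curve $R$ over $D_0$. Since $R\to D_0$ is \'etale, this covering lifts to a universal covering $\HH\to R$. With respect to it, the maps $\psi_1|_R$ and $\psi_2|_R$ lift to $1$ and $s$, respectively.

As $r_R\geq2$, formula (\ref{eq:local}) shows that along $R$ the image of $d\psi$ is tangent to $D$. Hence $\delta_R\circ d\psi=0$. Applying $\delta_R$ to the class $d\psi(\theta)$ and using (F1) we obtain
$$
0=(\psi_1|_R)^*[\beta(q_1)]-(\psi_2|_R)^*[\beta(q_2)]=[\beta(q_1-s^*q_2)]\quad\text{in } H^1(R,T_R).
$$
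Now (F1), applied to the curve $R$, gives (\ref{eq:inv}).

Taking $s=1$ in (\ref{eq:inv}) we get $q_1=q_2$. This differential is then invariant under all of $\Sigma$, and hence under $\Lambda$. So $H^1(S,T_S)$ injects into $Q(\Lambda)$, and Lemma~\ref{lem:Q} applies.
$\hfill\square$

\bigskip
If $\Lambda$ is not discrete, then Claim 3 gives $H^1(S,T_S)=0$, and the theorem holds with the ball reduced to a point. It remains to treat the discrete case.

\medskip
\noindent
{\sc Claim 4.}
{\em If $\Lambda$ is discrete, then $S$ is the central fibre of a smooth family over a ball of dimension $t(\Lambda)$ whose Kodaira--Spencer map at the centre is injective.}

\medskip
\noindent
{\em Proof}.
Take $U$ and $\cH$ as in (F2). By Lemma~\ref{lem:Q}, $\dim U=t(\Lambda)$. The groups $\Gamma_1$ and $\Gamma_2$ have finite index in $\Lambda$. Put $\cB_j=\cH/\Gamma_j$ and $\cY=\cB_1\times_U\cB_2$.

Each $s\in\Sigma$ lies in $\Lambda$ and so acts holomorphically on $\cH$. Its graph is a smooth hypersurface in $\cH\times_U\cH$, submersive over $U$. The equivariant homeomorphism of (F2) identifies this graph with the product of $U$ and the graph of $s$ in $\HH\times\HH$. Thus the graphs are pairwise disjoint and form a locally finite family. Their union descends to a smooth hypersurface $\cD\subset\cY$, submersive over $U$, and the pair $(\cY,\cD)$ is homeomorphic over $U$ to $U\times(Y,D)$.

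In particular, the inclusion $Y\setminus D\subset\cY\setminus\cD$ is a homotopy equivalence. The unramified cover $S\setminus\psi^{-1}(D)\to Y\setminus D$ therefore extends to a finite unramified cover of $\cY\setminus\cD$. Near a point of $\cD$ choose coordinates $(\mu,x,u)$, where $\mu\in U$ and $\cD=\{u=0\}$. Over a small polydisc, each component of the cover has the form $(\mu,x,w)\mapsto(\mu,x,w^r)$ with $w\neq0$. Adding the points with $w=0$ gives a complex manifold $\cX$ and a finite map $\cX\to\cY$. The same coordinates show that $\cX\to U$ is a proper submersion with central fibre $S$.

Let $\kappa$ and $\kappa_1$ be the Kodaira--Spencer maps of $\cX$ and $\cB_1$ at $0$. The map $\psi_1$ extends to a map of families $\cX\to\cB_1$, and so
$$
d\psi_1\circ\kappa=\psi_1^*\circ\kappa_1\colon\ T_0U\to H^1(S,\psi_1^*T_{B_1}).
$$
The right-hand side is injective by (F1), (F2) and Claim 2. Hence $\kappa$ is injective.
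$\hfill\square$

\bigskip
By Claims 3 and 4, the map $\kappa$ is bijective and $\dim H^1(S,T_S)=t(\Lambda)$. Theorem~\ref{thm:def} follows.
$\hfill\square$

\subsection{Proof of Theorem~\ref{thm:main}}
\label{subsec:main}

By (F4), the family of Theorem~\ref{thm:def} is induced by a map of germs $(U,0)\to\Def(S)\subset H^1(S,T_S)$. As a map to $H^1(S,T_S)$ it has bijective differential, so it is an isomorphism of germs. The equations of $\Def(S)$ pull back to zero under this map, and therefore vanish identically. Thus $\Def(S)$ is smooth of dimension $t(\Lambda)$.

Let $\fM_0$ be the connected component of $\fM$ containing $S$. By Theorem~\ref{thm:CR}(a), every surface in $\fM_0$ admits a double \'etale Kodaira fibration. By the previous paragraph and (F4), each germ of $\fM_0$ is the quotient of a smooth germ by a finite group. So $\fM_0$ is normal. Being connected, it is irreducible, and its dimension is $t(\Lambda)$.

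Suppose next that $\Lambda$ is discrete, and normalize $D$. Then $\Gamma_1\cap\Gamma_2$ has finite index in $\Lambda$, and so contains a subgroup $\Gamma$ which is normal and of finite index in $\Lambda$. The curve $B=\HH/\Gamma$ is an \'etale Galois cover of both $B_1$ and $B_2$. Every $s\in\Sigma(D)$ normalizes $\Gamma$ and so induces an automorphism of $B$. The preimage of $D$ in $B\times B$ is the union of the graphs of these automorphisms. Hence $\psi$ is standard.

Conversely, let $\psi$ be standard, with common cover $B=\HH/\Gamma$. Uniformize $B_j$ by the composite $\HH\to B\to B_j$. Every $s\in\Sigma(D)$ is then a lift of an automorphism of $B$. So $\Lambda$ is contained in the normalizer of $\Gamma$ in $\PSL_2(\RR)$, which is discrete because $\Aut(B)$ is finite.

Finally, let $\psi$ be nonstandard. Then $\Lambda$ is not discrete, so $H^1(S,T_S)=0$. By Lemma~\ref{lem:dict} the commensurator of $\Gamma_1$ contains $\Lambda$, and so $B_1$ is arithmetic by the theorem of Margulis. A component of $D$ is a common \'etale cover of $B_1$ and $B_2$, so $B_2$ is arithmetic as well.
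$\hfill\square$

\subsection{Proof of Theorem~\ref{thm:constr}}
\label{subsec:constr}

Let $p_j\colon B_j'=\HH/\Gamma_j'\to B_j$ be the regular cover with group $H_1(B_j,\ZZ/r)$. Put $Y'=B_1'\times B_2'$, and let $D'\subset Y'$ be the preimage of $D$.

The map $p_j^*$ is zero on $H^1(B_j,\ZZ/r)$, and $\deg p_j$ is divisible by $r$. Hence $p_j^*H^i(B_j,\ZZ)\subset rH^i(B_j',\ZZ)$ for $i=1,2$. By the K\"unneth formula, the class of $D'$ equals $r\xi$ for some $\xi\in H^2(Y',\ZZ)$. The class $\xi$ is of type $(1,1)$, so it is the class of a line bundle. Since ${\rm Pic}^0(Y')$ is divisible, there is a line bundle $L$ with $L^{\otimes r}\cong\cO(D')$. Let $\psi\colon S\to Y'$ be the corresponding cyclic cover of degree $r$, which is totally ramified over $D'$.

A local coordinate on $B_j'$ and a local equation of $D'$ together form a coordinate system on $Y'$. Hence $S$ is smooth and $\psi_1,\psi_2$ are submersions. Each of their fibres is a cover of a connected curve with a point of total ramification, and so is connected. By (\ref{eq:chern}) we have $K_S^2>2e(S)$, so neither map is a holomorphic bundle. Thus $\psi$ is a double \'etale Kodaira fibration. By (\ref{eq:pullback}) the density of $D'$ is $\alpha$, which means that $-e(D')=\alpha\,e(Y')/2$. Substituting this in (\ref{eq:chern}) gives the stated slope.

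Next, the homomorphism $\psi_*\colon\pi_1(S)\to\pi_1(Y')=\Gamma_1'\times\Gamma_2'$ is surjective. Otherwise $\psi$ would factor through a surjection onto a nontrivial connected \'etale cover of $Y'$, and no fibre of $\psi$ could be a single point.

Now let $\hat S\to S$ be a connected finite \'etale cover, and let $\hat S\to\hat B_j\to B_j'$ be the Stein factorizations. Since $\hat S\to B_j'$ is a submersion, the maps $\hat B_j\to B_j'$ are \'etale. We obtain a finite surjective map $\hat\psi\colon\hat S\to\hat B_1\times\hat B_2$ whose two components are submersions with connected fibres. They are Kodaira fibrations, because $\nu(\hat S)=\nu(S)>2$.

Lift $\hat\psi$ to a map $\tilde\psi\colon\tilde S\to\HH\times\HH$ of universal covers. This is also a lift of $\psi$. The set $C$ of critical values of $\tilde\psi$ maps onto the branch curve of $\hat\psi$, and it also maps onto $D'$. Moreover, $C$ is invariant under $\psi_*\pi_1(S)=\Gamma_1'\times\Gamma_2'$, so it is the full preimage of $D'$. Consequently the branch curve of $\hat\psi$ is the full preimage of $D$. Thus $\hat\psi$ is a double \'etale Kodaira fibration, and by (\ref{eq:pullback}) its group is $\Lambda(D)$. The last assertion now follows from Theorem~\ref{thm:def}.
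$\hfill\square$

\subsection{Proof of Theorem~\ref{thm:exist}}
\label{subsec:exist}

(a) If such a fibration exists, then an \'etale cover of $B$ is arithmetic by Theorem~\ref{thm:main}, and hence so is $B$.

Conversely, let $B=\HH/\Gamma$ be arithmetic, with $F$, $A$ and $\cO$ as in Subsection~\ref{subsec:arith}. By Theorems~\ref{thm:main} and~\ref{thm:constr} and by (\ref{eq:pullback}), it suffices to find an \'etale configuration with nondiscrete group on a product of two \'etale covers of $B$.

Choose a hyperbolic element $\gamma\in\cO^1$ and put $y=\gamma-\gamma^{-1}$. Then $\tr y=0$ and $y^2=a$, where $a=(\tr\gamma)^2-4>0$. For an integer $M>\sqrt a$ let
$$
s=(M+y)(M-y)^{-1}\in A^1,\qquad\text{so that}\qquad\tr s=2+\frac{4a}{M^2-a}>2 .
$$
Take $M$ so large that all conjugates of $4a/(M^2-a)$ have absolute value less than $1$. Then $\tr s$ is not an algebraic integer. Choose a positive integer $m$ with $ms,\ ms^{-1}\in\cO$, and an integer
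$$N>m^2(2+\tr s).$$
Let $\Gamma_N$ be the intersection of $\Gamma$ with the image of $\cO^1\cap(1+N\cO)$. It has finite index in $\Gamma$. Put
$$
\Sigma=\Gamma_N\cup\Gamma_Ns\Gamma_N .
$$
We check the conditions of Lemma~\ref{lem:dict} with $\Gamma_1=\Gamma_2=\Gamma_N$. Condition (i) holds because $s$ commensurates $\cO^1$.

For (ii), an element of $\Sigma^{-1}\Sigma$ is represented by some $x\in A^1$ which is a product of elements of $1+N\cO$, at most one factor $s$ and at most one factor $s^{-1}$. Expanding the product shows that $x\in x_0+(N/m^2)\cO$ for some $x_0\in\{1,s,s^{-1}\}$. Hence
$$
c=\frac{m^2}{N}\,(\tr x-\tr x_0)
$$
is an algebraic integer. Suppose that $x$ is elliptic. Then $|\tr x|<2\leq\tr x_0$, so $c\neq0$. On the other hand, every conjugate of $\tr x-\tr x_0$ has absolute value at most $2+\tr s$. By the choice of $N$, every conjugate of $c$ has absolute value less than $1$. This is impossible, and (ii) follows.

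Thus $\Sigma$ is the lifting set of an \'etale configuration in $(\HH/\Gamma_N)\times(\HH/\Gamma_N)$. Its group contains $\Gamma_N$ and $s$, so it is not discrete, by Lemma~\ref{lem:trace}.

\bigskip
(b) We start from a configuration of density $3$; the existence of one is due to Catanese and Rollenske \cite{CR}. Let $G\cong\SL_2(3)$ be the group of the $24$ Hurwitz units, and put
$$
u=\tfrac12(1+i+j+k),\qquad v=\tfrac12(1+i+j-k).
$$
The elements $u$, $v$ and $u^{-1}v$ have real part $1/2$, so they have order $6$. The element $uv$ has real part $0$, so it has order $4$. The elements $-u=u^4$ and $-v=v^4$ generate distinct subgroups of order $3$, and hence generate $G$. We obtain an epimorphism from the triangle group $\Delta$ of signature $(0;3,3,4)$ onto $G$ which preserves the orders of the three standard generators. Its kernel $\Gamma$ is torsion-free, and $\HH/\Gamma$ has genus $2$ by the Riemann--Hurwitz formula.

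Choose preimages $\tilde u,\tilde v\in\Delta$ of $u,v$, and put $\Sigma_0=\Gamma\cup\Gamma\tilde u\cup\Gamma\tilde v$. An element of $\Sigma_0^{-1}\Sigma_0$ maps to an element of $G$ of order $1$ or $6$. An elliptic element of $\Delta$ maps to an element of order $2$, $3$ or $4$. So $\Sigma_0$ satisfies condition (ii) of Lemma~\ref{lem:dict}.

Let $\alpha$ be a rational number with $0<\alpha\leq3$. Choose an integer $\ell\geq2$ such that $\alpha\ell^4$ is an integer not less than $7$. The group $\Gamma_\ell=[\Gamma,\Gamma]\Gamma^\ell$ is normal in $\Delta$ and has index $\ell^4$ in $\Gamma$. So the homology cover $\HH/\Gamma_\ell$ has genus $\ell^4+1$, and $\Sigma_0$ consists of $3\ell^4$ cosets of $\Gamma_\ell$. Let $\Sigma$ be a union of $\alpha\ell^4$ of these cosets which contains $1$, $\tilde u$, $\tilde v$ and four generators of $\Gamma$.

By Lemma~\ref{lem:dict}, $\Sigma$ is the lifting set of an \'etale configuration of density $\alpha$ in $(\HH/\Gamma_\ell)\times(\HH/\Gamma_\ell)$. Its group is $\Delta$, and $t(\Delta)=0$. Theorem~\ref{thm:constr} with $r=3$ now gives a surface of slope
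$$
2+\frac{4\alpha}{9+3\alpha}
$$
all of whose connected finite \'etale covers are infinitesimally rigid. This fractional linear function of $\alpha$ maps $\QQ\cap(0,3]$ onto $\QQ\cap(2,8/3]$, which finishes the proof.
$\hfill\square$

\section{Further examples}
\label{sec:examples}

It remains to describe rows 2 and 4 of Example~\ref{ex:table}. The latter gives an explicit nonstandard fibration.

\begin{example}
Let $B$ be the curve of genus $2$ given by $y^2=(x^3-1)(x^3-\lambda)$, where $\lambda\neq0,1$. Let $\sigma(x,y)=(\omega x,-y)$, with $\omega$ a primitive cube root of unity. The automorphism $\sigma$ has order $6$. It interchanges the two points over $x=0$ and the two points over $x=\infty$, so it has no fixed points. The diagonal and the graph of $\sigma$ therefore form an \'etale configuration $D$ of density $2$.

The quotient map by $\langle\sigma\rangle$ is $x^3$. It has branching order $2$ over $1$ and $\lambda$, and order $3$ over $0$ and $\infty$. So $\Lambda(D)$ has signature $(0;2,2,3,3)$ and $t(\Lambda(D))=1$. For every $r\geq2$, the surface of Theorem~\ref{thm:constr} and each of its connected finite \'etale covers has a smooth one-dimensional Kuranishi space.
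\end{example}

\begin{example}
Let $A$ be the indefinite quaternion algebra over $\QQ$ of discriminant $15$, and let $\cO$ be a maximal order; the facts about $\cO$ used below can be found in \cite{Vo}. Let $P$ be the two-sided ideal with $P^2=15\cO$. Then $\cO/P\cong\mathbb{F}_9\times\mathbb{F}_{25}$ and $\tr P\subset15\ZZ$. Let $\Gamma$ be the group $\cO^1\cap(1+P)$. It does not contain $-1$, and we identify it with its image in $\PSL_2(\RR)$. Its traces are congruent to $2$ modulo $15$, so it is torsion-free.

By strong approximation, $\cO^1$ maps onto the group of elements of norm $1$ in $\cO/P$, which has order $4\cdot6$. So $\Gamma$ has index $12$ in $\cO^1/\{\pm1\}$. The latter group has orbifold Euler characteristic $-(3-1)(5-1)/6=-4/3$. Hence $B=\HH/\Gamma$ has genus $9$.

Choose $s\in\cO$ of reduced norm $2$, and put $\Sigma=\Gamma s\Gamma$. An element of $\Sigma^{-1}\Sigma$ is represented by $x=\gamma_1s^{-1}\gamma_2s\gamma_3\in A^1$, with all $\gamma_i\in\Gamma$. Since $2s^{-1}\in\cO$, we have $2x\in2+P$. Thus $2\tr x$ is an integer congruent to $4$ modulo $15$. So $|\tr x|\geq2$, and $x$ is not elliptic.

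Identify $\cO\otimes\ZZ_2$ with $M_2(\ZZ_2)$, where $\ZZ_2$ is the ring of $2$-adic integers, in such a way that $s$ is a unit times ${\rm diag}(2,1)$. By strong approximation, $\Gamma$ is dense in $\SL_2(\ZZ_2)$. Hence $\Gamma\cap s^{-1}\Gamma s$ has index $3$ in $\Gamma$. By Lemma~\ref{lem:dict}, $\Sigma$ defines a smooth connected curve $D\subset B\times B$, \'etale of degree $3$ over each factor. It has genus $25$ and density $3/8$.

The group $\Lambda(D)$ contains $s^{-1}\Gamma s$ and $\Gamma$. It therefore contains elements of $A^1$ that are $2$-adically arbitrarily close to
$$
\begin{bmatrix}1&1/2\\0&1\end{bmatrix}\begin{bmatrix}1&0\\1&1\end{bmatrix},
$$
a matrix of trace $5/2$. By Lemma~\ref{lem:trace}, $\Lambda(D)$ is not discrete. So for every $r\geq2$, Theorem~\ref{thm:constr} gives a nonstandard double \'etale Kodaira fibration. Its slope is $149/70$ for $r=2$ and $58/27$ for $r=3$.
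\end{example}

\end{document}
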